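\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\NPS}{\textsf{NP-S}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\GAME}{\textsc{Game}}
\newcommand{\DA}{D_{\mathrm A}}
\newcommand{\DB}{D_{\mathrm B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\opt}{opt}

\title{Which multilevel problems are complete in the Polynomial Hierarchy and PSPACE? A classification for valued constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multilevel versions of $\NP$-complete problems tend to be complete for the polynomial hierarchy or for $\PSPACE$.
Recent meta-theorems derive this from the structure of $\NP$-hardness reductions, which gives a sufficient condition.
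We give an exact condition for all min-max problems of the following form.
Two players take turns building solutions to their own constraint satisfaction problems, and a weighted sum of local costs couples the two solutions.
The constraints and costs come from an arbitrary finite language over arbitrary finite domains.

If the order of the moves never changes the value of an instance, then three one-player optimizations find a saddle point, and the game is either solvable in polynomial time or Turing equivalent to \textsc{Sat}.
If the order matters in even one instance, then the game is $\PSPACE$-complete, its value is $\PSPACE$-hard to approximate, and its $k$-move version is hard for level $k-2$ of the hierarchy.
For every language without hard constraints and every $k$, we also determine the exact level for which the $k$-move game is complete.
The case $k=1$ is the dichotomy of Thapper and \v{Z}ivn\'y for finite-valued constraint satisfaction.
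\end{abstract}

\section{Introduction}

In multilevel and robust optimization, a solution is built in stages while an opponent reacts to it.
Each alternation adds a quantifier, so these problems lie in the polynomial hierarchy or in $\PSPACE$.
Whether the quantifiers are really needed determines which methods can work.
For example, a $\Sigma^p_2$-complete problem has no efficiently constructible compact integer programming formulation unless the hierarchy collapses \cite{Woe21}.

Gr\"une, Johannes, Orlin and Wulf \cite{GJOW26} set out to explain why completeness is so common in this area.
They introduce the class $\NPS$, in which solutions are explicit objects.
They show that every problem that is $\NPS$-complete under \emph{solution-embedding reductions} has multilevel variants that are complete for $\Sigma^p_k$ and for $\PSPACE$.
This leaves the converse question: \emph{which property of a problem decides whether its multilevel version climbs the hierarchy, and how far?}

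Two examples show that the property is not hardness of the nominal problem.
First, take a bipartite graph whose sides belong to Alice and Bob.
The players color their vertices black or white in a prescribed order.
Alice wants few bichromatic edges and Bob wants many.
Either player's problem is trivial once the other has finished, yet the game is $\PSPACE$-complete.
Second, let Alice minimize a vertex cover in one graph while Bob maximizes a cut in another, and add the two values.
Both problems are $\NP$-hard, yet no number of moves takes this game beyond $\mathsf P^{\NP}$.

The two games already differ on very small instances.
In the first, whoever moves second wins a single edge.
In the second, moving later never helps.
We prove that this difference decides the complexity of every game defined by a finite constraint language.

\subsection{Games over Constraint Languages}

A \emph{language} $\Gamma$ fixes a finite domain for each player, finitely many relations that a player may impose on his or her own variables, and finitely many rational cost functions on the variables of both.
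In $\GAME(\Gamma)$, the players assign their variables in a prescribed order, and each has to end with a solution of his or her own constraints.
Alice minimizes and Bob maximizes a nonnegative weighted sum of cost functions.
We write $\GAME_k(\Gamma)$ for the version with $k$ moves.

For instance, Alice may build a vertex cover or a coloring in stages, while Bob reveals a scenario that determines her costs.
Quantified satisfiability is the case in which every violated clause costs one unit.
With a single player we obtain all finite-language valued constraint satisfaction problems.
We make no closure assumption on $\Gamma$.
In particular, we do not assume that constants or unary costs are available.
The model does not include global budgets, and it includes constraints between the two players only as penalties.

We call $\Gamma$ \emph{order-free} if $\min_x\max_y F=\max_y\min_x F$ for the objective $F$ of every feasible instance, and \emph{order-sensitive} otherwise.
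A problem is \emph{complete for level $j\geq1$} if it is polynomial-time Turing equivalent to a $\Sigma^p_j$-complete problem.
Level $0$ stands for polynomial time.
We use Turing reductions because, as in the second example, a value can be the sum of a minimum and an unrelated maximum.

\subsection{Our Contribution}

\subparagraph{A dichotomy for all languages.}
In Section~\ref{sec:dichotomy}, we show that one instance without a saddle point forces the whole range of hardness results, and that the game collapses if there is no such instance.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a language.
\begin{enumerate}
\item If $\Gamma$ is order-free, then $\GAME(\Gamma)$ is complete for level $0$ or level $1$.
So is $\GAME_k(\Gamma)$ for every $k\geq2$.
\item If $\Gamma$ is order-sensitive, then $\GAME(\Gamma)$ is $\PSPACE$-complete.
For some $\varepsilon>0$, it is $\PSPACE$-hard to approximate the value within $\varepsilon$ times the total weight of the instance.
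Moreover, $\GAME_k(\Gamma)$ is hard for level $k-2$ for every $k\geq3$.
\end{enumerate}
\end{theorem}

The loss of at most two levels does not depend on the language or the domain size.
For $k=3$ it cannot be reduced unless the hierarchy collapses.

\subparagraph{The exact level.}
In Section~\ref{sec:level}, we consider \emph{finite-valued} languages, that is, languages without relations.
We associate a finite graph with $\Gamma$ and $k$, and read off a number $\rho\in\{0,\dots,k\}$, the \emph{depth} (Definition~\ref{def:depth}).

\begin{theorem}\label{thm:level}
For every finite-valued language $\Gamma$ and every $k\geq1$, the problem $\GAME_k(\Gamma)$ is complete for level $\rho$, where $\rho$ is the depth.
\end{theorem}

So no such game has a complexity strictly between two levels.
By Theorem~\ref{thm:dichotomy}, the game of an order-sensitive finite-valued language is complete for level $k-2$, $k-1$ or $k$.

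\subsection{Literature overview}

\paragraph*{General area}
Jeroslow \cite{Jer85} connected multilevel programming with the polynomial hierarchy; see \cite{SC26} for recent completeness results on multilevel linear programs.
Lifting $\NP$-hardness proofs to higher levels goes back to Johannes \cite{Joh11} and was developed in \cite{GW25,GJOW26}.
Gr\"une, Orlin and Wulf \cite{GOW26} add linear objectives at two levels and ask for an extension to more levels.
These frameworks also cover problems with global constraints, such as the traveling salesman problem, which our theorems do not.
They give sufficient conditions for hardness, whereas we are after a classification.

\paragraph*{Closely related work}
For one player, classifications are known for constraint satisfaction \cite{Bul17,Zhu20}, for finite-valued languages \cite{TZ16} and for general valued languages \cite{KO15,KKR17}.
Madelaine and Secouard \cite{MS18} study the quantified valued problem.
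They classify Boolean languages, show that a tractable language can have a $\PSPACE$-hard game, and give $\NP$-complete examples on larger domains.
Their model also allows hard constraints between the players.
Its finite-valued case is contained in our model, and we are not aware of an earlier classification of that case over arbitrary domains.
For hard constraints between the players and no costs, Zhuk \cite{Zhu24} proves that every language is in $\Pi^p_2$ or $\PSPACE$-complete.
Several unexpected classes occur below $\Pi^p_2$ in that setting \cite{ZM22}.

We use several ideas from the one-player theory.
Expressibility comes from \cite{CCJK06}.
Cores with constants, and unary functions that single out a value, come from \cite{HKP14}.
Our edges and hard edges are multilevel versions of the two-element optimum sets and the max-cut condition in \cite{HKP14,TZ16}, and Thapper and \v{Z}ivn\'y already study unary functions through hyperplane arrangements.
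Orienting pairs of values appears in \cite{KZ13}.
We also use monotone comparative statics in the spirit of Topkis \cite{Top78} and the description of linear relaxations by graph covers \cite{VK05}.

\subsection{Technical Overview}

\subparagraph{Cores, edges and links.}
We first show that the values which occur in optimal play can be used as constants, and that all other values can be deleted.
An \emph{edge} is a pair of values to which a variable can be confined by a gadget.
Such a variable is a bit.
Two edges are \emph{linked} if some gadget lets the two bits interact.
A chain of links through the levels carries the variables of a quantified formula to a place where the formula can be evaluated.

\subparagraph{The dichotomy.}
In an order-free language, the real choices of the two players cannot interact, since an interaction can be tuned into a game of matching pennies.
In an order-sensitive language, we take the payoff matrix of one instance as a new cost function and find a link between the players.
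For a fixed number of moves this is not enough, because the gadgets behind the link may use up many levels.
We therefore replace variables by many copies.
The value then approaches the value in mixed strategies, which does not depend on the order of play.
This lets us carry an interaction from the first two levels through all the others.

\subparagraph{The exact level.}
A single variable may take part in several unrelated games, and its domain need not be a product.
We show that the objective nevertheless splits into one summand for each component of the link graph, and that an optimal play is optimal for all summands at once.
Components without a hard edge are solved by linear programming.
Recursing over the levels then uses exactly as many alternations as the hardness proof provides.

\section{Preliminaries}

\begin{definition}[Language]
A \emph{language} $\Gamma$ consists of finite nonempty sets $\DA,\DB$, finitely many relations, each contained in a power of $\DA$ or a power of $\DB$, and finitely many cost functions $f:\DA^p\times\DB^q\to\Q$ of various arities $p,q\geq0$.
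\end{definition}

\begin{definition}[Game over $\Gamma$]
An instance consists of variables partitioned into \emph{levels} $U_1,\dots,U_k$, which may be empty, a set of constraints, and an objective $F=\sum_i w_if_i(z^i)$.
Alice owns the odd levels and Bob the even levels.
Each constraint applies a relation to variables of one player.
Each \emph{term} applies a cost function $f_i$ to a tuple $z^i$ of variables and has a rational weight $w_i\geq0$.

Let $X$ and $Y$ be the sets of assignments of Alice and Bob that satisfy their constraints.
The instance is \emph{feasible} if both are nonempty.
The levels are assigned in order, and each player's partial assignment must remain extendable to a member of $X$ or $Y$, respectively.
Alice minimizes $F$ and Bob maximizes it.
The task is to compute the value $\val(F)$ under optimal play, or to report infeasibility.
In $\GAME(\Gamma)$ the number $k$ is part of the input, and in $\GAME_k(\Gamma)$ it is fixed.
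\end{definition}

Clearly $\GAME(\Gamma)$ is solvable in polynomial space, and $\GAME_k(\Gamma)$ in polynomial time with a $\Sigma^p_k$ oracle.
Since a player can commit to an assignment in advance, every order of play satisfies
\begin{equation}\label{eq:sandwich}
\max_{y\in Y}\min_{x\in X}F(x,y)\ \leq\ \val(F)\ \leq\ \min_{x\in X}\max_{y\in Y}F(x,y).
\end{equation}
Thus $\Gamma$ is order-free if and only if no value depends on the order of play.

We think of the variables within a level as being assigned one at a time.
Fix the values of all variables before $v$.
The function that maps $a$ to the value of the game after the move $v=a$ is a \emph{section} at $v$.
An illegal move has value $+\infty$ for Alice and $-\infty$ for Bob.
The words \emph{optimum}, \emph{better} and \emph{worse} always refer to the owner of the variable.

We use three known results.

\begin{theorem}[\cite{Sto76,Wra76}]\label{thm:qsat}
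Deciding quantified 3-CNF formulas with $j$ quantifier blocks, the last one existential, is $\Sigma^p_j$-complete for odd $j$ and $\Pi^p_j$-complete for even $j$.
\end{theorem}

\begin{theorem}[\cite{CFLS95}]\label{thm:pcd}
For some $\gamma>0$, it is $\PSPACE$-hard to distinguish true quantified 3-CNF formulas from those in which the universal player can force a $\gamma$ fraction of the clauses to be violated.
\end{theorem}

\begin{theorem}[\cite{Bul17,Zhu20,KO15,KKR17}]\label{thm:vcsp}
For every finite set of relations and rational cost functions on a finite domain, minimizing a nonnegative weighted sum of the cost functions subject to constraints is solvable in polynomial time or $\NP$-hard.
\end{theorem}

\section{Cores, Edges and Links}\label{sec:core}

In this section, we develop the common tools for both theorems.
We treat two settings at once.
In the \emph{unbounded setting}, the \emph{type} of a variable is its owner.
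In the \emph{$k$-level setting}, which we use only for finite-valued languages, the type of a variable is its level.

A \emph{gadget} is a feasible instance with one or two distinguished variables, its \emph{terminals}, that are assigned before all other variables.
It \emph{expresses} its value as a function of the terminals.
The value of a sum of games on disjoint variables is the sum of their values.
Hence attaching a gadget whose other variables are new has the same effect as adding the expressed function to the objective.
Finite expressible unary functions of one type are closed under nonnegative rational combinations.

\subsection{Constants and Cores}

A \emph{constant} is a value written in place of a variable.

\begin{lemma}\label{lem:constants}
There are nonempty sets $\widehat A_t$ of values, one for each type $t$, with the following properties.
Call an instance \emph{restricted} if variables of type $t$ range over $\widehat A_t$ and the elements of these sets may be used as constants.
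\begin{enumerate}
\item Restricting an ordinary instance changes neither its feasibility nor its value.
In the $k$-level setting, this also holds if the instance contains constants from $\widehat A_1$.
\item A restricted instance $F$ can be turned in polynomial time into an ordinary instance $F'$ from whose answer the answer for $F$ can be read.
If $F$ is feasible, then $\val(F')-\val(F)$ is a known number.
This number and the objective and constraints of $F'$ do not depend on the order of play in $F$.
If $F$ has total weight $w$, then $F'$ has total weight $O(1+w)$.
In the $k$-level setting, $F'$ has $k$ levels.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the unbounded setting and admit constants one at a time.
Suppose that a unary function $u$ of type $t$ is expressible with the constants admitted so far, but has no optimum among those of type $t$.
Among the expressible functions whose optima are all optima of $u$, choose $u^*$ such that its set $Z$ of optima is inclusion-minimal.
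Every expressible $V$ that is finite somewhere on $Z$ is constant on $Z$, since otherwise $u^*+\varepsilon V$ would have fewer optima for small $\varepsilon>0$.
We admit an arbitrary $z\in Z$.

To remove $z$ from an instance $F$, replace it by a new variable $x$ that moves first, and add $Wu^*(x)$.
Here $W$ is a sufficiently large constant times $1+w$.
Let $V(x)$ be the value of $F$ as a function of $x$.
This function is expressible without $z$.
If $F$ is feasible, then $V$ is constant on $Z$, the owner of $x$ plays in $Z$, and the new value is $Wu^*(z)+\val(F)$.
If $F$ is infeasible, then the new instance is infeasible or forces $x\notin Z$.
The latter is visible from the value because $W$ is large.

The process ends when every expressible unary function has an optimum among the admitted constants $\widehat A_t$.
If all earlier variables hold constants, the section at the next variable is expressible, so some optimal move is again a constant.
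By backward induction, restricting all variables preserves the feasibility and the value of every instance with these constants.
Removing the constants in reverse order gives the second claim.

In the $k$-level setting, we treat the levels $t=1,\dots,k$ in turn.
We admit constants of type $t$ as above, and then restrict level $t$.
The new variable $x$ is now the first variable of level $t$.
All earlier levels are already restricted, so for each of their assignments the function $V$ is expressible, and the same argument applies.
The steps are again undone in reverse order.
\end{proof}

For the rest of this section, $\Gamma$ is finite-valued.

\begin{lemma}\label{lem:core}
The ranges $\widehat A_t$ can be shrunk to sets $A_t$, without changing the value of any restricted instance, such that every $a\in A_t$ is the unique optimum on $A_t$ of an expressible function $u_a$.
\end{lemma}
\begin{proof}
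Expressibility now refers to restricted gadgets.
From each class of values on which all expressible unary functions agree, keep one value.
Let $A_t$ consist of the kept values that are the unique optimum, among the kept values, of an expressible function.
Every expressible $u$ has an optimum in $A_t$, because ties can be broken by adding small multiples of expressible functions.
All sections are expressible, so backward induction completes the proof.
\end{proof}

We call the game with ranges $A_t$ and constants $\widehat A_t$ the \emph{core}, and from now on we work in it.
Let $C_t$ be the real convex cone generated by the expressible unary functions on $A_t$.
Let $L_t$ be its linear span and $C_t^\circ$ its interior in $L_t$.
Every rational point of $C_t$ is expressible by Carath\'eodory's theorem, and all generic choices below can be made rational.
We regard each $a\in A_t$ as the linear functional $u\mapsto u(a)$ on $L_t$.
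By Lemma~\ref{lem:core}, these points are distinct and no three of them are collinear.

\subsection{Edges and Links}

\begin{definition}[Edge]
An \emph{edge} of type $t$ is a pair of values that is the set of optima of some $u\in C_t$.
If $u$ can be chosen in a set $Q$, we call the pair a \emph{$Q$-edge}.
The \emph{increment} of a function along a directed edge $(a,a')$ is the change in its value when one variable is changed from $a$ to $a'$.
\end{definition}

\begin{lemma}\label{lem:path}
Let $u,u'\in C_t$ have unique optima $a,a'$.
Then there is a path of edges from $a$ to $a'$ on which every step is weakly worse for $u$ and strictly better for $u'-u$.
If $u,u'$ lie in an open convex set $Q\subseteq C_t^\circ$, the path consists of $Q$-edges.
In particular, the edges connect $A_t$.
\end{lemma}
\begin{proof}
Three values tie only on a subspace of codimension two.
Shift the segment from $u$ to $u'$ by a small generic $\delta\in C_t^\circ$.
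Along the shifted segment, the optimum moves from $a$ to $a'$ along edges.
At each step, $u'-u$ strictly prefers the new value and $u+\delta$ prefers the old one.
Let $\delta$ tend to $0$ along a sequence that always gives the same path.
\end{proof}

A heavy unary gadget confines a variable to an edge $\{a,a'\}$.
A weight proportional to the total weight of the other terms at that variable suffices.
We call such a variable a \emph{bit} and write its values as $s=\pm1$.
Using $u_a$ and $u_{a'}$, we can add any multiple of $s$ to the objective.
Here and below, we ignore known additive constants.

\begin{definition}[Link]
The \emph{mixed difference} of a binary function $g$ on directed edges $(a,a')$ and $(b,b')$ is $g(a',b')-g(a',b)-g(a,b')+g(a,b)$.
If $g$ is expressible and this number is not zero, then $g$ is a \emph{link} between the two edges.
After canceling its linear part, a link gives a positive multiple of $ss'$ or of $-ss'$.
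A link between directed edges of the same owner is \emph{attractive} if the owner prefers $s=s'$, and \emph{repulsive} otherwise.
An edge is \emph{hard} if it has a repulsive link with itself, taken in the same direction on both sides.
\end{definition}

\begin{lemma}\label{lem:compose}
Let $d$ be linked to $e$ and to $e'$.
In the $k$-level setting, assume that the level of $d$ is at least the levels of $e$ and $e'$.
Then $e$ is linked to $e'$.
If all three edges have the same owner, the new link is repulsive exactly if one of the two given links is repulsive and the other is not.
If $d$ and $e$ have different owners, then $e$ is hard.
\end{lemma}
\begin{proof}
Join bits $s,s'$ on $e,e'$ to a new bit $z$ on $d$ by the terms $\alpha sz+\beta s'z$, where $\alpha,\beta\in\{\pm1\}$.
Optimizing over $z$ gives $-(1+\alpha\beta ss')$ if Alice owns $z$, and $1+\alpha\beta ss'$ if Bob does.
This proves the first two claims.
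For the last, use the same link twice.
\end{proof}

The next lemma says that a change in optimal play spreads only along links.

\begin{lemma}\label{lem:propagate}
Let two plays $\omega,\omega'$ agree before the variable $v_0$, and suppose that in both plays every variable after $v_0$ takes the unique optimum of its section.
Fix a path of edges from $\omega(v_0)$ to $\omega'(v_0)$.
Then for every later variable $v$ there is a path of edges from $\omega(v)$ to $\omega'(v)$ such that each of its steps $d$ has a \emph{cause}.
This is a step $d'$ at an earlier variable $v'$ such that, for some assignment of the other variables before $v$, performing $d'$ makes the increment of the section at $v$ along $d$ strictly better.
In particular, $d'$ and $d$ are linked, attractively if they have the same owner.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:path} to the sections $u,u'$ at $v$ in the two plays.
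Perform the steps at the earlier variables one at a time.
This writes $u'-u$ as a sum with one summand for each such step.
The sum strictly favors $d$, so some summand does.
The value after the move at $v$, as a function of $v'$ and $v$, is expressible and provides the link.
\end{proof}

\subsection{Hardness from Chains}

\begin{definition}[Depth]\label{def:depth}
In the $k$-level setting, a \emph{chain} is a sequence of edges with nondecreasing levels in which consecutive edges are linked.
Its \emph{length} is one plus the number of changes of owner.
The \emph{depth} $\rho$ is the maximum length of a chain that ends in a hard edge, and $0$ if there is no hard edge.
\end{definition}

\begin{lemma}\label{lem:hard}
If $\rho\geq1$, then $\GAME_k(\Gamma)$ is hard for level $\rho$.
In the unbounded setting, if an edge of Alice is linked to an edge of Bob, then for some $\varepsilon>0$ it is $\PSPACE$-hard to approximate the value within $\varepsilon$ times the total weight.
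\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:constants} and~\ref{lem:core}, it suffices to construct instances of the core.
Let $e_1,\dots,e_m$ be a chain of length $\rho$ with $e_m$ hard.
It consists of $\rho$ runs of edges with a common owner.
Take a formula with $\rho$ blocks as in Theorem~\ref{thm:qsat}, and let the owner of $e_m$ be the existential player.

Represent each variable of block $j$ by a bit on the first edge of run $j$.
Add one further bit for each later edge of the chain and link it to its predecessor.
Label its values such that its owner prefers to copy the predecessor.
On $e_m$ we have a repulsive link, and by Lemma~\ref{lem:compose} also an attractive one.
So every quadratic polynomial in bits on $e_m$ is available.
If $p,q,r\in\{0,1\}$ indicate which literals of a clause are false, we use the standard identity
\[
pqr=\min_{z\in\{0,1\}}\ (zr+pq-2pz-2qz+3z)
\]
to charge the existential player one unit for violating the clause.
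Give every copying link a weight larger than the number of occurrences of its variable.
By backward induction, all copies are faithful in optimal play.
Up to sign and a known constant, the value is therefore the number of violated clauses under optimal play of the formula.

In the unbounded setting, let Alice's edge $d$ be linked to Bob's edge $e$.
Then $d$ is hard by Lemma~\ref{lem:compose}.
Represent existential variables by bits on $d$, and universal variables by bits on $e$ with a copy on $d$.
Evaluate the clauses as before.
The total weight is linear in the number of clauses, so Theorem~\ref{thm:pcd} applies.
\end{proof}

These are many-one reductions to the question whether $\val(F)$ is at most a given threshold.
In particular, that question is $\Sigma^p_k$-complete in the usual sense when $\rho=k$.

\section{The Dichotomy}\label{sec:dichotomy}

In this section, we prove Theorem~\ref{thm:dichotomy}.
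The language $\Gamma$ may again contain relations.

\subsection{The Complexity of Order-Free Games}

Let $\Gamma$ be order-free.
We work with restricted instances in the unbounded setting.
By the second part of Lemma~\ref{lem:constants}, their values do not depend on the order of play either.
A player's \emph{one-player problem} consists of the restricted instances that contain only variables of that player.
Since constants are available, an optimal assignment for such an instance can be found by computing polynomially many values.

\begin{lemma}\label{lem:three}
A saddle point of a feasible restricted instance can be found by solving three instances of the one-player problems.
\end{lemma}
\begin{proof}
Write $F(x,y)=\sum_iw_if_i(x^i,y^i)$.
The \emph{profile} $\varphi(x)$ of $x\in X$ is the vector of all numbers $f_i(x^i,c)$, where $i$ ranges over the terms and $c$ over the tuples of Bob's constants.
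It has polynomial length.
For $\theta\geq0$, minimizing $\theta\cdot\varphi(x)$ is an instance of Alice's one-player problem.
Call $x$ \emph{extreme} if $\varphi(x)$ is the unique optimal profile for some strictly positive $\theta$.
For any $\theta\geq0$, we obtain an extreme optimal solution by solving the instance $\theta+(\varepsilon,\varepsilon^2,\dots)$, where $\varepsilon>0$ is small and has polynomial encoding length.
In particular, every $y$ has an extreme best response.
Define profiles $\psi(y)$ and extreme solutions for Bob in the same way.

We claim that $F(x,y)=\alpha(x)+\beta(y)$ on pairs of extreme solutions, for suitable functions $\alpha,\beta$.
Call extreme solutions $x_0,x_1$ \emph{adjacent} if, for some strictly positive $\theta$, both are optimal and all optimal profiles lie on the segment between $\varphi(x_0)$ and $\varphi(x_1)$.
Moving $\theta$ along a generic segment shows that adjacency connects the extreme solutions.
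So if the claim fails, $F$ has a mixed difference $\mu\neq0$ on adjacent pairs $x_0,x_1$ and $y_0,y_1$.
Let $\theta,\theta'$ be the corresponding weight vectors.

Add $W\theta\cdot\varphi(x)+W\theta'\cdot\psi(y)$ to $F$.
For large $W$, in either order of play, both players choose profiles on their segments.
Parametrize these profiles by numbers $s$ and $t$ from finite subsets of $[0,1]$ that contain $0$ and $1$.
On them, $F$ is affine in $s$ and affine in $t$, and the coefficient of $st$ is $\mu$.
Since $\theta,\theta'$ are strictly positive and $W$ is large, we can also add any fixed multiples of $s$ and $t$ while keeping all weights nonnegative.
Hence, up to a constant, we can make the objective equal to
\[
\mu\,(s-s^*)(t-t^*),
\]
where $s^*,t^*\in(0,1)$ are rational numbers outside the two finite sets.
Its min-max value is positive and its max-min value is negative.
This contradicts the assumption on $\Gamma$ and proves the claim.

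Now compute any extreme $y'$, an extreme best response $x^*$ to $y'$, and an extreme best response $y^*$ to $x^*$.
By the claim, $x^*$ is the best extreme response to $y^*$ as well.
Since $y^*$ has an extreme best response, $(x^*,y^*)$ is a saddle point.
\end{proof}

The one-player problems also decide feasibility, and they reduce to $\GAME(\Gamma)$ by Lemma~\ref{lem:constants}.
Thus $\GAME(\Gamma)$ is Turing equivalent to the two one-player problems together.
Both are solvable with an $\NP$ oracle, and by Theorem~\ref{thm:vcsp} each is polynomial or $\NP$-hard.
Finally, every instance can be rearranged into two moves without changing its value.
This proves the first part of Theorem~\ref{thm:dichotomy}.

\subsection{The Complexity of Order-Sensitive Games}

Let $\Gamma$ be order-sensitive.
Fix a feasible instance without a saddle point, and let $M:X\times Y\to\Q$ be its payoff matrix.
We regard $\{M\}$ as a finite-valued language with domains $X$ and $Y$.
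An instance over $\{M\}$ becomes an instance over $\Gamma$ if we replace every variable by a copy of its owner's variables and constraints in the fixed instance, and every term by a copy of the fixed objective.
This preserves the levels and the value, and multiplies the total weight by a constant.
It therefore suffices to prove hardness for $\{M\}$.

Pass to the core of $\{M\}$ in the unbounded setting.
The instance with the single term $M(x,y)$ keeps its value in both orders of play.
So $M$ has no saddle point on the core, and in particular it is not a sum of two unary functions there.
Since the edges connect both ranges, $M$ has a nonzero mixed difference on an edge of Alice and an edge of Bob.
Lemma~\ref{lem:hard} now gives the claims about $\PSPACE$.

\subsection{A Fixed Number of Moves}

Let $v^*$ be the value of $M$ in mixed strategies.
Since $M$ has no saddle point, we have $\min_x\max_yM>v^*$ or $\max_y\min_xM<v^*$.
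In the second case, we leave the first level empty and exchange the roles of the players.
The remaining claim of Theorem~\ref{thm:dichotomy} then follows from Lemma~\ref{lem:hard} and the next lemma.

\begin{lemma}\label{lem:offset}
If $\min_x\max_yM>v^*$ and $k\geq2$, then the $k$-level core of $\{M\}$ has depth at least $k-1$.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_k$ be the ranges of the core, and let $N$ be the restriction of $M$ to $A_1\times A_2$.

\medskip\noindent
\textbf{Step 1:} \textit{Mixed values.}
A \emph{network} $J$ is an instance over $\{M\}$ with no order of play, possibly with constants from $A_1$.
Its \emph{mixed value} is the value of the bilinear game in which every variable receives a probability distribution.
Let $J^{(n)}$ arise by replacing each variable by $n$ copies and each term by its average over the copies.
A player can commit to an assignment of the copies that approximates an optimal distribution at every variable.
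So, however the copies are placed on levels, $\val(J^{(n)})$ tends to the mixed value of $J$.
By Lemmas~\ref{lem:constants} and~\ref{lem:core}, these values are the same in the core.

Place all of Alice's variables on level $1$ and all of Bob's on level $2$.
This shows that $J$ has the same mixed value over $N$ as over $M$.
Hence, \emph{for every placement, the core value of $J^{(n)}$ tends to the mixed value of $J$ over $N$.}
In particular, $N$ has mixed value $v^*$.
The instance with one term on levels $1$ and $2$ shows that $\min\max N=\min\max M>v^*$.
So $N$ has no saddle point.

\medskip\noindent
\textbf{Step 2:} \textit{Matching pennies in $N$.}
Choose an inclusion-minimal pair of nonempty sets $S\subseteq A_1$ and $T\subseteq A_2$ such that, in $N$, every mixture over $T$ has a best response in $S$ and every mixture over $S$ has a best response in $T$.
By minimality, every element of $S$ is the unique best response within $S$ to some mixture over $T$, and vice versa.
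The proof of Lemma~\ref{lem:path} thus applies to the cones generated by the columns and by the rows of $N|_{S\times T}$.
It shows that $S$ and $T$ are connected by pairs that are best-response sets of mixtures.

If $N$ were a sum of unary functions on $S\times T$, it would have a saddle point there, which would also be a saddle point of $N$.
So $N$ has a nonzero mixed difference on two such pairs $d\subseteq S$ and $e\subseteq T$.
On $d\times e$, we can write $N$ as $\mu ss'$ plus an affine function, with $\mu\neq0$.

\medskip\noindent
\textbf{Step 3:} \textit{A path through all levels.}
Let $m$ be the even number in $\{k,k+1\}$.
Take a path $p_1,\dots,p_{m+1}$ whose odd nodes belong to Alice and whose even nodes belong to Bob.
Its two ends are constants from $d$.
Join $p_i$ and $p_{i+1}$ by a term of weight $2^{-i}$.
At every inner node, add terms with constants from $S$ or $T$ that cancel the linear part on $d$ or $e$ and make all other values in $S$ or $T$ much worse.
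On $d$ and $e$, the objective is
\[
\mu\sum_{i=1}^{m}2^{-i}s_is_{i+1}
\]
plus an affine function of $s_1$ and $s_{m+1}$.
Since the weights decrease, we obtain an equilibrium on $S\times T$ by letting each inner node play its best response to its predecessor.
In this equilibrium $s_m=\sigma s_1$ for a fixed sign $\sigma$, and the first $m-1$ summands do not depend on $s_1$.
So its value has a nonzero mixed difference in $p_1$ and $p_{m+1}$.

Constants from $T$ are not allowed in a network.
Replace each occurrence of such a constant $b$ by a new \emph{helper} variable of Bob, joined with a large weight to a mixture over $S$ whose unique best response in $T$ is $b$.
The equilibrium persists, and its value changes by a constant.
By the choice of $S$ and $T$, it is also an equilibrium over $N$.
So its value is the mixed value of the resulting network $J$.

Place $p_i$ on level $i$ for $2\leq i\leq k$, and its helpers on level $i-1$.
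If $k$ is odd, place $p_m$ on level $k-1$.
Regard $p_1$ as a single variable on level $1$.
Every term with two variables now joins consecutive levels.
By Step~1, for large $n$ the core value of $J^{(n)}$ has a nonzero mixed difference in $p_1$ and $p_{m+1}$.

\medskip\noindent
\textbf{Step 4:} \textit{Extracting a chain.}
Interpolate linearly, with a parameter $\tau\in[0,1]$, between the objectives for the two values of $p_{m+1}$.
Add a small generic function from $C_t^\circ$ to every variable.
The mixed difference stays nonzero, and for all but finitely many $\tau$ all sections have unique optima.
For fixed $p_1$, the value is continuous and piecewise linear in $\tau$.
Its slope is determined by the values that the copies of $p_m$ take in the optimal play.
So for some such $\tau$, the optimal plays for the two values of $p_1$ differ at a copy of $p_m$.

Apply Lemma~\ref{lem:propagate}, take a step $d^*$ at this copy, and follow its causes back to $p_1$.
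The increments of a section on level $i$ do not depend on levels below $i-1$, because terms only join consecutive levels.
We therefore obtain a chain from level $1$ to $d^*$ that skips no level.
If $k$ is even, this chain ends on level $k$.
If $k$ is odd, note that the increment of the objective along $d^*$ is not constant, since $d^*$ has a cause.
All variables that share a term with the copy of $p_m$ lie on level $k$.
So $d^*$ is linked to an edge of level $k$, which we append.

In both cases, the chain visits all $k$ levels.
By Lemma~\ref{lem:compose}, its last edge on level $k-1$ is hard.
The chain up to that edge has length $k-1$.
\end{proof}

\textit{Example: two levels can be lost.}
Let $\DA=\{0,1,*\}$ and $\DB=\{0,1\}$.
Let $M(*,y)=1/3$, and for $x\neq *$ let $M(x,y)$ be $1$ if $x=y$ and $0$ otherwise.
This language is order-sensitive.
In a game with three moves, let $g(y)$ be the cost of the terms at level $3$ under Alice's best last move.
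This function is easy to compute and does not change if all of $y$ is complemented.
By choosing between a maximizer of $g$ and its complement, Bob obtains $\max g$ plus at least one third of the weight of the terms at level $1$.
So Alice may as well play $*$ everywhere in her first move, and $\GAME_3(\{M\})$ is complete for level~$1$.

\section{The Exact Level of Finite-Valued Games}\label{sec:level}

In this section, we prove Theorem~\ref{thm:level}.
Hardness is Lemma~\ref{lem:hard}, so it remains to prove containment.
We work in the $k$-level core and allow expressible unary functions as terms.
This changes neither the cones nor the links.
A term with repeated variables is regarded as a function of its distinct variables.

Call an instance \emph{generic} if every variable carries a unary term from its cone $C_t^\circ$ and all sections are injective.
Then all sections lie in $C_t^\circ$, and optimal play is unique from every position.
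Fix an injective $u_t^\circ\in C_t^\circ$ for each type.
Adding $\varepsilon^iu_t^\circ$ to the $i$-th variable, for a sufficiently small $\varepsilon>0$ of polynomial encoding length, makes any instance generic.
The original value is recovered by rounding.
Assigning the first level of a generic instance leaves a generic instance.

\subsection{Splitting the Game}

Let $G_\ell$ be the graph whose vertices are the edges of level at least $\ell$ and whose adjacencies, including loops, are the links.
An edge with no link in $G_\ell$ is \emph{isolated}.
By a \emph{component} of $G_\ell$ we mean a connected component of the remaining edges.

Let $F$ be a generic instance all of whose variables have level at least $\ell$, and let $v$ be a variable of type $t$.
The increment of a term along an isolated edge at $v$ does not depend on the other variables.
So $F$ and all sections at $v$ have the same increment along this edge, and it is not zero.
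Let the \emph{chamber} $Q_v$ be the set of all $u\in C_t^\circ$ whose increments along the isolated edges have these signs.
It is open and convex, it contains all sections at $v$, and no $Q_v$-edge is isolated.
Let $B_v$ be the set of values that are optimal for some $u\in Q_v$.
Each of them is the unique optimum of some function in $Q_v$, so by Lemma~\ref{lem:path} the $Q_v$-edges connect $B_v$.

\begin{lemma}\label{lem:split}
On $\prod_vB_v$, every term $f$ equals a constant plus $\sum_Kf_K$, where $K$ ranges over the components of $G_\ell$.
Here $f_K$ has the same increments as $f$ along the $Q_v$-edges in $K$, and increment zero along all other $Q_v$-edges.
\end{lemma}
\begin{proof}
Fix a base point.
Define $f_K(z)$ by walking from the base point to $z$ along $Q_v$-edges and adding up the increments of $f$ on the steps in $K$.
We have to show that this sum vanishes on closed walks.
The closed walks in a product of graphs are generated by squares that use two variables and by closed walks in one variable.

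If both edges of a square lie in $K$, or neither does, the sum is zero.
If exactly one lies in $K$, the sum is a mixed difference of $f$ on two edges that are not linked, which is zero.

Now consider a single variable $v$.
The regions in which the different values are optimal form a polyhedral subdivision of $Q_v$.
A closed walk is the sequence of regions met by a closed curve.
Since $Q_v$ is convex, the curve can be contracted while avoiding faces of codimension three or more.
So it suffices to consider the walk around a face of codimension two.
The values that are optimal on such a face, viewed as functionals on $L_t$, are the vertices of a convex polygon, and the walk follows its boundary.
With the other variables fixed, $f$ is an affine function on this polygon.
If all sides lie in one component, we are done.

Otherwise, let $e_1,e_2$ be sides in different components $K_1,K_2$.
Let $g$ link $e_1$ to an edge $(b,b')\in K_1$, and put $h_1=g(\cdot,b')-g(\cdot,b)\in L_t$.
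The increment of $h_1$ is nonzero along $e_1$ and zero along every side outside $K_1$.
Hence all sides outside $K_1$ are parallel, and every side parallel to $e_1$ lies in $K_1$.
The same holds for $K_2$ and $e_2$.
So the sides have only two directions, and the polygon is a parallelogram whose opposite sides lie in the same component.
Their increments cancel.
\end{proof}

There are only finitely many cost functions and chambers, so $F_K=\sum_iw_i(f_i)_K$ can be written down in polynomial time.
Let $R_K(F)$ be the value of the game with objective $F_K$ in which each variable $v$ ranges over $B_v$.

\begin{lemma}\label{lem:simultaneous}
From every position with values in the sets $B_v$, the optimal continuation for $F$ stays in these sets and is optimal for every $F_K$.
Consequently, $\val(F)=c+\sum_KR_K(F)$ for a number $c$ that is computable in polynomial time.
\end{lemma}
\begin{proof}
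We use backward induction.
Suppose that the values after the move at $v$ satisfy $V=c+\sum_KV_K$, where $V_K$ refers to the game $F_K$.
Like $F_K$, the function $V_K$ has increment zero along $Q_v$-edges outside $K$.
So along a $Q_v$-edge in $K$, it has the same increment as $V$.

The section of $F$ at $v$ lies in $Q_v$, so its optimum $a$ lies in $B_v$.
By Lemma~\ref{lem:path}, every other value in $B_v$ is reached from $a$ by $Q_v$-edges that are all weakly worse for $V$.
They are then weakly worse for every $V_K$.
Thus $a$ is optimal for all $V_K$, and the identity also holds before the move at $v$.
\end{proof}

\subsection{Components without Hard Edges}

\begin{lemma}\label{lem:lp}
If a component $K$ of $G_\ell$ has no hard edge, then $R_K(F)$ is computable in polynomial time.
\end{lemma}
\begin{proof}
\textbf{Step 1:} \textit{Orienting the edges.}
By Lemma~\ref{lem:compose}, all edges of $K$ have the same owner, say Alice.
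So $F_K$ depends only on her variables, and $R_K(F)=\min F_K$.

No closed walk in $K$ has an odd number of repulsive links.
Otherwise, we could repeatedly bypass an edge of maximum level with Lemma~\ref{lem:compose} and end with a hard edge.
Reversing an edge exchanges attraction and repulsion on its links to other edges.
Hence the edges of $K$ can be directed such that all links are attractive.
We call this direction \emph{upward}.

For each $e\in K$, choose a link $g$ to an upward edge $(b,b')$ and consider $g(\cdot,b)-g(\cdot,b')$.
Its increment is positive along $e$, nonnegative along all upward edges of the same type, and zero along edges outside $K$.
Summing these functions gives a \emph{height} $\eta_t\in L_t$ for each type.
It increases strictly along upward edges and is constant along edges outside $K$.

\medskip\noindent
\textbf{Step 2:} \textit{The linear program and its cover.}
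The basic linear relaxation of $\min F_K$ chooses a distribution $\mu_v$ on $B_v$ for every variable.
For every term, it chooses a distribution $\lambda_i$ on tuples with marginals $\mu_v$.
It minimizes the expected cost.
Let $\mathrm{LP}\leq R_K(F)$ be its optimum.
We show that equality holds.

Take an optimal solution with common denominator $n$.
For each $v$, list values $a_{v,1},\dots,a_{v,n}$ with frequencies $\mu_v$.
For each term $i$, there are permutations $\sigma_{i,v}\in S_n$ such that the tuples $(a_{v,\sigma_{i,v}(j)})_v$, for $j=1,\dots,n$, have frequencies $\lambda_i$.
Let $\widetilde F$ have variables $(v,\pi)$ for $\pi\in S_n$, placed on the level of $v$.
For every $i$ and $\pi$, it has a copy of term $i$ on the variables $(v,\sigma_{i,v}\pi)$.

Each $(v,\pi)$ occurs in exactly one copy of each term at $v$, so it has the chamber $Q_v$.
The assignment $(v,\pi)\mapsto a_{v,\pi(1)}$ shows that $\min\widetilde F_K\leq n!\,\mathrm{LP}$.
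It now suffices to find a minimizer of $\widetilde F_K$ that gives the same value to all copies of each variable, since its cost is at least $n!\,R_K(F)$.

\medskip\noindent
\textbf{Step 3:} \textit{A symmetric minimizer.}
Let $H_\delta$ arise from $\widetilde F$ by adding $\varepsilon\eta_t+\delta_z$ to every variable $z$, where $t$ is the type of $z$ and $\delta_z\in L_t$.
We choose $\varepsilon>0$ small, and let $\delta=(\delta_z)_z$ range over a much smaller ball around $0$.
The perturbation is absorbed by the unary terms from $C_t^\circ$, and it does not change the chambers.
Any two distinct assignments tie in $H_\delta$ only on a hyperplane of vectors $\delta$.
Off these finitely many hyperplanes, $H_\delta$ is generic and has a unique optimal play $\omega_\delta$.

Move $\delta$ along a path that crosses one hyperplane at a time.
Suppose that the optimal play changes from $\omega$ to $\omega'$ at $\delta^*$, and let $z_0$ be the first variable at which they differ.
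The value is continuous in $\delta$, so $\omega$ and $\omega'$ tie at $\delta^*$.
All pairs of assignments that tie at $\delta^*$ define the same hyperplane.
Each such pair therefore differs at $z_0$, and its difference there is parallel, as a functional on $L_t$, to that of $\omega$ and $\omega'$.
Since no three values are collinear, the optimal values at $z_0$ are exactly $\omega(z_0)$ and $\omega'(z_0)$.
So they form an edge.
Moreover, all sections after $z_0$ are injective at $\delta^*$.
Thus Lemma~\ref{lem:propagate} applies, and by Lemma~\ref{lem:path} its paths stay in the chambers.

Suppose that the edge at $z_0$ lies in $K$.
After exchanging $\omega$ and $\omega'$ if necessary, it is traversed upward.
Every later step is linked to its cause, so it lies in $K$.
That link is attractive, so by induction the step is upward as well.
Hence the total height increases by some $\Delta\eta>0$, and the tie gives
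\[
\widetilde F(\omega')-\widetilde F(\omega)+\varepsilon\,\Delta\eta+O(\|\delta^*\|)=0 .
\]
This is impossible if $\varepsilon$ is small compared with the nonzero differences of $\widetilde F$, and $\delta$ is small compared with $\varepsilon$.
So the edge at $z_0$ lies outside $K$, and then so do all later steps.

We conclude that for any two generic $\delta,\delta'$ and every $z$, the values $\omega_\delta(z)$ and $\omega_{\delta'}(z)$ are joined by chamber edges outside $K$.
For $\gamma\in S_n$, the map $(v,\pi)\mapsto(v,\pi\gamma)$ is an automorphism of $\widetilde F$.
Permuting the coordinates of $\delta$ by this map permutes $\omega_\delta$ in the same way.
Therefore the values of all copies of $v$ in $\omega_\delta$ are joined by $Q_v$-edges outside $K$.
We can make them equal without changing $\widetilde F_K$.
Finally, $\omega_\delta$ minimizes $(H_\delta)_K$ by Lemma~\ref{lem:simultaneous}, and so it minimizes $\widetilde F_K$ when the perturbation is small enough.
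\end{proof}

\subsection{Counting the Alternations}

For a component $K$ of $G_\ell$, let $r(K)$ be the maximum length of a chain in $K$ that ends in a hard edge, and $0$ if there is none.
The \emph{first player} of $K$ is the owner of the lowest level that occurs in $K$.

\begin{lemma}\label{lem:extend}
If $e$ is an edge of lowest level in $K$, then every edge of $K$ is reached from $e$ by a chain in $K$.
\end{lemma}
\begin{proof}
Take a shortest walk in $K$.
By Lemma~\ref{lem:compose}, no inner member has a level that is at least the levels of both neighbors.
The second member is at least as high as $e$.
So the third is higher than the second, and so on.
\end{proof}

\begin{lemma}\label{lem:count}
Let $r=r(K)\geq1$.
Then $R_K(F)=\opt_z\Psi(F,z)$, where $z$ has polynomial length, $\Psi$ is computable in polynomial time with a $\Sigma^p_{r-1}$ oracle, and the optimum is taken for the first player of $K$.
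In particular, $R_K(F)$ is computable in polynomial time with a $\Sigma^p_r$ oracle.
\end{lemma}
\begin{proof}
The last claim follows from the first by binary search.
We use downward induction on $\ell$, where $G_{k+1}$ is empty.

Let $x$ assign values from the sets $B_v$ to level $\ell$, and let $F_x$ be the remaining instance.
An edge of level above $\ell$ that is isolated in $G_\ell$ is isolated in $G_{\ell+1}$ and keeps its increment in $F_x$.
So the chambers $Q_v'$ of $F_x$ satisfy $Q_v'\subseteq Q_v$.
Let $K'$ range over the components of $G_{\ell+1}$ that are contained in $K$.
The functions $F_K(x,\cdot)$ and $\sum_{K'}(F_x)_{K'}$ have the same increments along all $Q_v'$-edges.
On the ranges given by these chambers, they therefore differ by a number $E(x)$, which we compute by evaluating both at one point.
Evaluate both at the optimal play of $F_x$, and apply Lemma~\ref{lem:simultaneous} to $F$ and to $F_x$.
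This gives
\begin{equation}\label{eq:recursion}
R_K(F)=\opt_x\Bigl(E(x)+\sum_{K'}R_{K'}(F_x)\Bigr),
\end{equation}
where the optimum is taken for the owner of level $\ell$.

If $K$ has no edge of level $\ell$, then $K$ is itself a component of $G_{\ell+1}$, and the bracket does not depend on $x$.
We fix any $x$ and use the induction hypothesis.

Otherwise, the owner of level $\ell$ is the first player of $K$.
We distinguish three kinds of summands in \eqref{eq:recursion}.
\begin{itemize}
\item If $r(K')=0$, the summand is computable in polynomial time by Lemma~\ref{lem:lp}.
\item If $r(K')\geq1$ and $K'$ has the same first player as $K$, we use $r(K')\leq r$ and merge the optimum from the induction hypothesis with the optimum over $x$.
\item If $r(K')\geq1$ and $K'$ has the other first player, take a chain in $K'$ that attains $r(K')$.
By Lemma~\ref{lem:extend}, we can extend it backward first to the lowest level of $K'$ and then to level $\ell$.
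The second extension adds a change of owner, so $r(K')\leq r-1$.
By induction, the summand is computable with a $\Sigma^p_{r-1}$ oracle.
\end{itemize}
This puts \eqref{eq:recursion} into the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Pass to the core, make the instance generic, and apply Lemma~\ref{lem:simultaneous} with $\ell=1$.
Every component satisfies $r(K)\leq\rho$.
By Lemmas~\ref{lem:lp} and~\ref{lem:count}, the value is computable in polynomial time with a $\Sigma^p_\rho$ oracle, and without an oracle if $\rho=0$.
Lemma~\ref{lem:hard} gives the matching hardness.
\end{proof}

\section{Conclusion}

For games over finite constraint languages, completeness at high levels has a single source: in some instance, it helps to see the opponent's move.
One such instance makes the game $\PSPACE$-complete and makes all but at most two of its moves count in the polynomial hierarchy.
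Without one, the game reduces to the players' own optimization problems.
For finite-valued languages, the chains of links give the exact level for every number of moves.

Several questions remain.
For order-sensitive languages with relations, we place the $k$-move game between levels $k-2$ and $k$, but we do not show that it is complete for one of them.
We do not know whether two levels can be lost when $k\geq4$.
We also give no algorithm that computes the depth of a given language.
Finally, it would be interesting to extend the classification to global budgets and to hard constraints between the players.
This would bring the interdiction and selection games of \cite{GJOW26} into the same picture.

\begin{thebibliography}{99}
\small

\bibitem{Bul17}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{FOCS}, 2017.

\bibitem{CCJK06}
D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin.
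The complexity of soft constraint satisfaction.
\emph{Artificial Intelligence}, 170, 2006.

\bibitem{CFLS95}
A.~Condon, J.~Feigenbaum, C.~Lund, and P.~W. Shor.
Probabilistically checkable debate systems and nonapproximability of PSPACE-hard functions.
\emph{Chicago Journal of Theoretical Computer Science}, 1995.

\bibitem{GJOW26}
C.~Gr\"une, B.~Johannes, J.~B. Orlin, and L.~Wulf.
Completeness in the polynomial hierarchy and PSPACE for many natural problems derived from NP.
arXiv:2602.12350, 2026.

\bibitem{GOW26}
C.~Gr\"une, J.~B. Orlin, and L.~Wulf.
Linear objective problems: A complexity framework for bilevel optimization.
arXiv:2611.11375, 2026.

\bibitem{GW25}
C.~Gr\"une and L.~Wulf.
Completeness in the polynomial hierarchy for many natural problems in bilevel and robust optimization.
In \emph{IPCO}, 2025.

\bibitem{HKP14}
A.~Huber, A.~Krokhin, and R.~Powell.
Skew bisubmodularity and valued CSPs.
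\emph{SIAM Journal on Computing}, 43, 2014.

\bibitem{Jer85}
R.~G. Jeroslow.
The polynomial hierarchy and a simple model for competitive analysis.
\emph{Mathematical Programming}, 32, 1985.

\bibitem{Joh11}
B.~Johannes.
\emph{New Classes of Complete Problems for the Second Level of the Polynomial Hierarchy}.
PhD thesis, TU Berlin, 2011.

\bibitem{KKR17}
V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek.
The complexity of general-valued CSPs.
\emph{SIAM Journal on Computing}, 46, 2017.

\bibitem{KZ13}
V.~Kolmogorov and S.~\v{Z}ivn\'y.
The complexity of conservative valued CSPs.
\emph{Journal of the ACM}, 60, 2013.

\bibitem{KO15}
M.~Kozik and J.~Ochremiak.
Algebraic properties of valued constraint satisfaction problem.
In \emph{ICALP}, 2015.

\bibitem{MS18}
F.~Madelaine and S.~Secouard.
Quantified valued constraint satisfaction problem.
In \emph{CP}, 2018.

\bibitem{Sto76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
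\emph{Theoretical Computer Science}, 3, 1976.

\bibitem{SC26}
N.~Sugishita and M.~Carvalho.
Decision problems in multilevel linear programming.
arXiv:2605.04929, 2026.

\bibitem{TZ16}
J.~Thapper and S.~\v{Z}ivn\'y.
The complexity of finite-valued CSPs.
\emph{Journal of the ACM}, 63, 2016.

\bibitem{Top78}
D.~M. Topkis.
Minimizing a submodular function on a lattice.
\emph{Operations Research}, 26, 1978.

\bibitem{VK05}
P.~O. Vontobel and R.~Koetter.
Graph-cover decoding and finite-length analysis of message-passing iterative decoding of LDPC codes.
arXiv:cs/0512078, 2005.

\bibitem{Woe21}
G.~J. Woeginger.
The trouble with the second quantifier.
\emph{4OR}, 19, 2021.

\bibitem{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3, 1976.

\bibitem{Zhu20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM}, 67, 2020.

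\bibitem{Zhu24}
D.~Zhuk.
$\Pi_2^P$ vs PSpace dichotomy for the quantified constraint satisfaction problem.
arXiv:2404.03844, 2024.

\bibitem{ZM22}
D.~Zhuk and B.~Martin.
QCSP monsters and the demise of the Chen conjecture.
\emph{Journal of the ACM}, 69, 2022.

\end{thebibliography}

\end{document}
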